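\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}

\title{From homogenisation to the stochastic heat equation\\ for a highly oscillatory potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
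We study the heat equation on the line with the random potential
$\eps^{-\beta}V(x/\eps,t/\eps^\alpha)$, where $V$ is stationary and mixing but need not be
Gaussian. For every $\alpha>0$ and every $\beta\le(1+\alpha)/2$, we identify the limit of the
renormalised solutions. Below the endpoint they homogenise, with Gaussian fluctuations. At the
endpoint they converge to the multiplicative stochastic heat equation, which proves a conjecture
of Hairer, Pardoux and Piatnitski. Our moment condition on $V$ is sharp for all amplitudes from
the classical homogenisation scaling up to the endpoint, and six moments always suffice.
\end{abstract}

\section{Introduction}

This article concerns the behaviour, as $\eps\to0$, of the solutions to
\begin{equation}\label{e:main}
\begin{gathered}
\partial_tu^\eps=\partial_x^2u^\eps+(V_\eps-C_\eps)u^\eps\;,\qquad u^\eps(x,0)=u_0(x)\;,\\
V_\eps(x,t)=\eps^{-\beta}V\Big(\frac x\eps,\frac t{\eps^\alpha}\Big)\;,
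\end{gathered}
\end{equation}
on $\R\times\R_+$. Here $\alpha>0$, the $C_\eps$ are constants, and $V$ is a centred stationary
field with covariance $\Phi(x,t)=\E V(0,0)V(x,t)$. We write $G(x,t)=G_t(x)$ for the heat kernel,
extended by zero to $t\le0$, and set
\[
\theta=\alpha\vee\Big(1+\frac\alpha2\Big)\;,\qquad \beta_c=\frac{1+\alpha}2\;.
\]

For $\beta=\theta/2$ and $C_\eps=0$, the solutions converge to those of
$\partial_tu=\partial_x^2u+\bar Vu$, where
\[
\bar V=\begin{cases}
\int_0^\infty\int_\R G_t(0)\Phi(x,t)\,dx\,dt&\text{if }\alpha<2,\\[2pt]
\int_0^\infty\int_\R G_t(x)\Phi(x,t)\,dx\,dt&\text{if }\alpha=2,\\[2pt]
\int_0^\infty\Phi(0,t)\,dt&\text{if }\alpha>2.
\end{cases}
\]
This is due to Pardoux and Piatnitski \cite{PP} for $\alpha\ge2$, and to Hairer, Pardoux and
Piatnitski \cite{HPP} for $\alpha<2$. See \cite{GB} for imaginary potentials in dimensions three
and higher. It was conjectured in the introduction of \cite{HPP} that, at the larger amplitude
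$\beta=\beta_c$, suitable diverging constants $C_\eps$ lead to the multiplicative stochastic heat
equation.

Later progress has mostly concerned the diffusive scaling $\alpha=2$. For Gaussian $V$, the
conjecture was proved there in \cite{HP15} on the circle and in \cite{HL,GT} on the line, and
\cite{GT} also treats intermediate amplitudes. For non-Gaussian fields with moments of all orders,
it was proved on the circle by Hairer and Shen \cite{HS} and by Chandra and Shen \cite{CS}. A
transport term then appears in general. Fluctuations for $\alpha=2$, $\beta=1$ were obtained in
\cite{HP21} on bounded domains, under cumulant bounds. Several of these works cover nonlinear
equations, which we do not. A Gaussian result with time mollification much narrower than
the spatial one is given in \cite{Ge}. For lattice polymers with independent weights, Dey and
Zygouras \cite{DZ} showed that six moments suffice for the convergence proved in \cite{AKQ}.

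We treat all $\alpha>0$ and all $\beta\le\beta_c$, on the whole line. The mixing assumption is the
one from \cite{HPP}, while the assumption of moments of all orders is replaced by a sharp one.

\subsection{Assumptions on the potential}

For a closed set $S\subset\R^2$, let $\FF_S$ be the $\sigma$-algebra generated by $V|_S$. Let
$\rho(r)$ be the supremum of the correlations between an element of $L^2(\FF_{S_1})$ and an
element of $L^2(\FF_{S_2})$, over all compact sets $S_1,S_2$ at distance at least $r$. By
martingale convergence, the same bound holds for closed sets.

\begin{assumption}\label{a:mom}
The field $V$ is continuous, stationary and centred, and there is $q>2$ such that
$\E\sup_{x\in[0,1]}|V(x,0)|^q<\infty$.
\end{assumption}

\begin{assumption}\label{a:mix}
One has $\rho(r)=O(r^{-k})$ as $r\to\infty$, for every $k>0$.
\end{assumption}

In \cite{HPP}, $V$ and $\partial_xV$ have moments of all orders, so Assumption~\ref{a:mom} holds
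there for every $q$. We consider initial conditions that are locally Lipschitz and satisfy
\begin{equation}\label{e:init}
|u_0(x)|+|u_0'(x)|\le Ce^{\nu|x|}\qquad\text{for some }C,\nu>0\;.
\end{equation}
Under Assumption~\ref{a:mom}, one has for every $T>0$
\begin{equation}\label{e:crude}
\E\int_0^T\sup_{y\in\R}\frac{|V_\eps(y,s)|}{1+|y|}\,ds\le C_T\,\eps^{-\beta-1}\;.
\end{equation}
The Feynman--Kac formula therefore defines a continuous mild solution to \eqref{e:main}. This is
the solution we consider.

\subsection{Statement of the results}

Let $\bar u(\cdot,t)=G_t*u_0$, let $\xi$ be space-time white noise, and set
\[
\sigma^2=\int_{\R^2}\Phi\;,\qquad
v=\one_{\alpha=2}\int_0^\infty\!\!\int_\R x\,G_t(x)\Phi(x,t)\,dx\,dt\;.
\]
Convergence in law and tightness refer to the topology of locally uniform convergence on
$\R\times\R_+$.

\begin{theorem}\label{th:main}
Let $\alpha>0$, $\beta\in\R$ and $\gamma\ge0$ satisfy $\beta+\gamma\le\beta_c$. Suppose that
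Assumptions~\ref{a:mom} and \ref{a:mix} hold with
\[
q\ge q_c:=\frac{1+\alpha}{\theta-\beta-\gamma}\;.
\]
Then there are constants $C_\eps=\eps^{\theta-2\beta}(\bar V+o(1))$ such that, for every $u_0$
satisfying \eqref{e:init}, the following holds for $h^\eps=\eps^{-\gamma}(u^\eps-\bar u)$.
\begin{enumerate}
\item[(a)] If $\beta+\gamma<\beta_c$, then $h^\eps\to0$ locally uniformly, in probability.
\item[(b)] If $\beta+\gamma=\beta_c$ and $\gamma>0$, then $h^\eps$ converges in law to the
solution of
\[
\partial_th=\partial_x^2h+\sigma\bar u\,\xi\;,\qquad h(\cdot,0)=0\;.
\]
\item[(c)] If $\beta=\beta_c$, then $u^\eps$ converges in law to the It\^o solution of
\[
\partial_tu=\partial_x^2u-v\,\partial_xu+\sigma u\,\xi\;,\qquad u(\cdot,0)=u_0\;.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta=\theta/2$ and $\gamma=0$, one has $C_\eps\to\bar V$ and
$q_c=2(1+\alpha)/\theta\le3$. Part (a) thus contains the main theorem of \cite{HPP}, and shows
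that three moments suffice for it. Part (c) is the conjecture of \cite{HPP}; note that $v=0$
unless $\alpha=2$. In parts (b) and (c),
\[
q_c=\frac{2(1+\alpha)}{1\vee(\alpha-1)}\le6\;.
\]
\end{remark}

\begin{remark}
For $\gamma=0$, the theorem extends to continuous $u_0$ with $|u_0|\le Ce^{\nu|x|}$. Indeed, $u_0$
is within $k^{-1}\cosh((\nu+1)x)$ of a smooth compactly supported function for every $k$, and the
solution map is linear and order preserving.
\end{remark}

Our second result shows that neither the moment condition nor the range of $\beta$ can be
enlarged.

\begin{theorem}\label{th:sharp}
Let $u_0=1$, and let $C_\eps$ be arbitrary constants.
\begin{enumerate}
\item[(a)] Let $\alpha,\beta,\gamma$ be as in Theorem~\ref{th:main}, with $q_c>2$. There is a
smooth field $V$, independent of the choice of $C_\eps$, which has finite range of dependence and
satisfies Assumption~\ref{a:mom} for every $q\in(2,q_c)$, and for which $h^\eps$ is not tight as
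$\eps\to0$.
\item[(b)] Suppose that Assumptions~\ref{a:mom} and \ref{a:mix} hold with $q=6$, and that
$\sigma>0$. If $0<\beta-\beta_c<\frac12\wedge\frac\alpha4$, then $u^\eps$ is not tight as
$\eps\to0$.
\end{enumerate}
\end{theorem}

The condition $q_c>2$ holds whenever $\beta+\gamma\ge\theta/2$. We do not consider still larger
values of $\beta$, and we have not tried to optimise Assumption~\ref{a:mix}.

The proof uses neither correctors nor regularity structures. We first truncate $V$. We then split
the heat kernel at a time $\tau$ slightly larger than the correlation time $\eps^\alpha$, and
iterate only its short-time part. This produces a local ``effective potential'', acting on a
function that is determined by the noise up to $\tau$ units of time in the past. The mean of the
effective potential fixes $C_\eps$ and $v$. Its fluctuations act essentially by It\^o integration,
so martingale inequalities apply. The effective potential is a linear, one-step version of the
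object used in the renormalisation group approach to stochastic PDEs \cite{Ku,Du}. The use of a
truncation to reach the optimal number of moments follows \cite{DZ}.

Section~\ref{s:trunc} proves Theorem~\ref{th:main} for the truncated potential.
Section~\ref{s:proof} removes the truncation, and Section~\ref{s:sharp} proves
Theorem~\ref{th:sharp}.

\begin{remark}
We fix a time horizon $T\ge1$ and take $\eps$ small. The notation $\lesssim$ hides constants
independent of $\eps$, and $O(\eps^\infty)$ means $O(\eps^k)$ for every $k$. We write $z=(x,t)$,
and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.
\end{remark}

\section{Estimates for the truncated equation}\label{s:trunc}

Set
\[
\mu=\eps^\gamma\;,\quad\lambda=\eps^{\beta_c-\beta}\;,\quad
\delta=\eps\vee\eps^{\alpha/2}=\eps^{1+\alpha-\theta}\;,\quad M_0=\eps^{-(1+\alpha)/q}\;.
\]
The hypotheses of Theorem~\ref{th:main} then read
\begin{equation}\label{e:hyp}
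\lambda\le\mu\le1\;,\qquad\eps^{\theta-\beta}M_0\le\mu\;.
\end{equation}
Define $\kappa>0$ by
\begin{equation}\label{e:kappa}
\delta^{1\wedge(q-2)}=\eps^{11q^2\kappa}\;.
\end{equation}
We will often use that $\eps^\alpha\le\delta^2$ and $\delta\le\eps^{22q\kappa}\le\eps^{44\kappa}$.
Fix an integer $n$ with $8n\kappa\ge\theta+\alpha+\gamma+2$, and put
\[
M=\eps^{10\kappa}M_0\;,\quad\tau=\eps^{\alpha-\kappa}\;,\quad\ell=\sqrt\tau\;,\quad
L=\eps^{-\kappa}\delta\;,\quad\eta=\mu\eps^{8\kappa}\;.
\]
Note that $M^q\ge\eps^{-1}$ and $\ell\le\eps^{\kappa/2}L$. The truncated potential is
\[
V^\flat=V\one_{|V|\le M}-\E\big(V\one_{|V|\le M}\big)\;,\qquad
W(x,t)=\eps^{-\beta}V^\flat(x/\eps,t/\eps^\alpha)\;.
\]
Let $\Phi^\flat$ and $\Phi_W$ be the covariance functions of these two fields. Then
$\Phi^\flat\to\Phi$ uniformly and $|\Phi^\flat(z)|\lesssim\rho(|z|)$, so that
$\int|\Phi_W|\lesssim\lambda^2$.

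\subsection{Consequences of mixing}

We use two versions of Rosenthal's inequality, for $p\ge2$. For martingale differences $d_i$,
where $\GG_i$ is the $\sigma$-algebra of the past before step $i$, one has \cite{Bu}
\begin{equation}\label{e:Burk}
\Big\|\sum d_i\Big\|_p\lesssim\Big\|\sum\E(d_i^2\,|\,\GG_i)\Big\|_{p/2}^{1/2}
+\Big(\sum\|d_i\|_p^p\Big)^{1/p}\;.
\end{equation}
Next, let $Y_i$ be random variables such that any two subfamilies whose index sets are at distance
at least $k$ have maximal correlation at most $1/2$. Then \cite[Thm~2.1]{UP} gives
\begin{equation}\label{e:Ros}
\E\Big|\sum(Y_i-\E Y_i)\Big|^p\le C_{p,k}\Big(\sum\E|Y_i|^p+\Big(\sum\E Y_i^2\Big)^{p/2}\Big)\;.
\end{equation}
This applies to functionals of $V$ on consecutive strips of unit width.

Let $\FF_t$ be generated by $V_\eps$ up to time $t$. We call a stationary field $X$ \emph{local}
if $X(z)$ depends only on $V_\eps$ in $z+[-nL,nL]\times[0,n\tau]$. For such a field we put
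\[
s(X)^2=\int_{|x|\le L,\,|t|\le\tau}\big|\mathrm{Cov}(X(0),X(z))\big|\,dz\le4L\tau\|X\|_2^2\;.
\]
We call a field $f$ \emph{delayed} if $f(x,t)$ is $\FF_{t-\tau}$-measurable and
$|f|\lesssim\eps^{-\theta-1}$ almost surely.

\begin{lemma}\label{l:Ito}
Let $X$ be local and $f$ delayed. Let $\phi$ be deterministic and supported in $\R\times[0,T]$,
and write $|\phi|_*=\sup_t\int|\phi(x,t)|\,dx$. For $p>2\vee(\alpha/\kappa)$,
\[
\Big\|\int\phi f(X-\E X)\Big\|_p\lesssim s(X)\Big(\int\phi^2\|f\|_p^2\Big)^{1/2}
+\eps^{-\kappa}\tau\|X\|_{2p}\,|\phi|_*\big(1+\sup_z\|f(z)\|_p\big)\;.
\]
\end{lemma}

\begin{proof}
We may assume that $\E X=0$ and, by approximation, that $\phi$ has compact support. Consider the
cells
\[
\Delta=[iL,(i+1)L)\times[k\tau/2,(k+1)\tau/2)\;,
\]
and write $I_\Delta=\int_\Delta\phi fX$ and $a_\Delta=\int_\Delta|\phi|$. Then
$a_\Delta\le\tau|\phi|_*$ and $\sum a_\Delta\le T|\phi|_*$. The field $X|_\Delta$ depends only on
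$V_\eps$ in the closure $\Delta^+$ of $\Delta+[-nL,nL]\times[0,n\tau]$.

It suffices to sum over the cells with $(i,k)$ in a fixed residue class modulo $2n+2$. Order them
first by $k$ and then by $i$. Let $\GG_\Delta$ be generated by $\FF_{(k-1)\tau/2}$ and by $V_\eps$
on the sets $\tilde\Delta^+$, where $\tilde\Delta$ precedes $\Delta$. These $\sigma$-algebras
increase. Moreover, $f|_\Delta$ and all preceding $I_{\tilde\Delta}$ are $\GG_\Delta$-measurable.

In the variables of $V$, the region generating $\GG_\Delta$ is at distance at least
$\eps^{-\kappa}/2$ from $\Delta^+$. On functionals of $V_\eps|_{\Delta^+}$, the operator
$Y\mapsto\E(Y|\GG_\Delta)-\E Y$ therefore has norm $O(\eps^\infty)$ in $L^2$, and norm at most $2$
in $L^1$ and $L^\infty$. By interpolation, its norm is $O(\eps^\infty)$ in $L^r$ for every
$r\in(1,\infty)$. We apply this to $X(z)$, $X(z)X(z')$ and $|X(z)|^p$. The polynomial bound on $f$
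is absorbed by $O(\eps^\infty)$, and we obtain
\begin{gather*}
\|\E(I_\Delta|\GG_\Delta)\|_p\le O(\eps^\infty)a_\Delta\|X\|_p\;,\\
\|\E(I_\Delta^2|\GG_\Delta)\|_{p/2}\le s(X)^2\int_\Delta\phi^2\|f\|_p^2
+O(\eps^\infty)a_\Delta^2\|X\|_p^2\;,\\
\|I_\Delta\|_p\lesssim a_\Delta\|X\|_{2p}\big(1+\sup_z\|f(z)\|_p\big)\;.
\end{gather*}
Now apply \eqref{e:Burk} to $I_\Delta-\E(I_\Delta|\GG_\Delta)$, and use
$(\sum a_\Delta^p)^{1/p}\lesssim\tau^{1-1/p}|\phi|_*\le\eps^{-\kappa}\tau|\phi|_*$.
\end{proof}

\subsection{The effective potential and the choice of $C_\eps$}

Let $c$ be a parameter with $|c|\le(|\bar V|+1)\lambda^2/\delta$. By \eqref{e:hyp},
\begin{equation}\label{e:sup}
|W|+|c|\lesssim\mu\eps^{-\theta}\;.
\end{equation}
To exploit the spatial oscillations of $W$, we write $W=F_0+\ell\partial_xF_1$, where
\[
F_0(x,t)=\frac1\ell\int_0^\ell W(x-y,t)\,dy\;,\qquad
F_1(x,t)=\frac1\ell\int_0^\ell\Big(1-\frac y\ell\Big)W(x-y,t)\,dy\;.
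\]
Set $Df=(f,\ell\partial_xf)^T$ and $D^\dagger(f_1,f_2)^T=f_1+\ell\partial_xf_2$. For locally
Lipschitz $f$,
\begin{equation}\label{e:factor}
(W-c)f=D^\dagger\bF Df\;,\qquad\bF=\begin{pmatrix}F_0-c&-F_1\\F_1&0\end{pmatrix}\;.
\end{equation}

\begin{lemma}\label{l:F}
For $i\in\{0,1\}$ and every $p<\infty$,
\[
s(F_i)\lesssim\lambda\;,\qquad\|\bF\|_q\lesssim\lambda(\delta\eps^\alpha)^{-1/2}\;,\qquad
\|\bF\|_p\lesssim\mu\eps^{10\kappa-\alpha}\;.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\int|\Phi_W|\lesssim\lambda^2$. For the others, note that
\[
|c|\lesssim\lambda(\delta\eps^\alpha)^{-1/2}=\eps^{-\beta}(\eps/\delta)^{1/2}
\le\mu\eps^{10\kappa-\alpha}\;,\qquad
\eps^{-\beta}M\,\eps/\delta\le\mu\eps^{10\kappa-\alpha}\;.
\]
If $\alpha\ge2$, then $\delta=\eps$ and it suffices to use $\|F_i\|_p\le\|W\|_p$. If $\alpha<2$,
put $m=\ell/\eps$, so that $\delta/\eps\le m\le M^q$. For $p\ge q$, \eqref{e:Ros} gives
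\[
\|F_i\|_p\lesssim\eps^{-\beta}\big(m^{-1/2}+m^{-1+1/p}\|V^\flat\|_p\big)\;,\qquad
\|V^\flat\|_p\lesssim M^{1-q/p}\;.
\]
The second term in the bracket is $O(m^{-1/2})$ for $p=q$, and $O(M/m)$ for all $p\ge q$.
\end{proof}

Let $\chi\colon\R\to[0,1]$ be smooth and even, supported in $[-1,1]$, and equal to $1$ on
$[-1/2,1/2]$. We split $G=N+K+J$, where
\[
N=G\,\one_{t>\tau}\;,\qquad K=G\,\chi(x/L)\,\one_{\eps^{16n\kappa}<t\le\tau}\;.
\]
From now on, kernels act by space-time convolution and random fields act by multiplication. Define
the matrix kernels $\bN=DND^\dagger$ and $\bK=DKD^\dagger$. The entries of $\bN$ are $N$,
$\ell\partial_xN$ (twice) and $\ell^2\partial_x^2N$, and likewise for $\bK$.

Let $\omega(x)=e^{(\nu+1)|x|}$. We write $\|f\|_{L^r_\omega}$ for the norm of $\omega f$ in
$L^r(\R\times[0,T])$. The usual bounds on the derivatives of $G$ give, for every $k\ge0$,
\begin{equation}\label{e:kernels}
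\begin{gathered}
\|DJ\|_{L^1_\omega}\lesssim\eps^{8n\kappa}\;,\qquad\|\bK\|_{L^1_\omega}\lesssim\tau|\log\eps|\;,
\qquad|(\ell\partial_x)^kN|\lesssim(\tau/t)^{k/2}G_{2t}\one_{t>\tau}\;,\\
\|\partial_x^2(\ell\partial_x)^kN\|_{L^1_\omega}+\|\partial_t(\ell\partial_x)^kN\|_{L^1_\omega}
\lesssim|\log\eps|\;.
\end{gathered}
\end{equation}
The last norm includes the total variation of the jump at $t=\tau$. By Lemma~\ref{l:F},
\begin{equation}\label{e:small}
\big(\tau+\|\bK\|_{L^1_\omega}\big)\|\bF\|_p\lesssim\eta\qquad\text{for every }p<\infty\;.
\end{equation}

The effective potential is the random operator
\[
\Sigma=\sum_{j=0}^{n-1}\Sigma_j\;,\qquad\Sigma_j=\bF(\bK\bF)^j\;.
\]
Its mean $\E\Sigma_j$ is convolution with a matrix-valued measure supported in
$[-nL,nL]\times[0,n\tau]$. For $j\ge1$, we apply H\"older's inequality with two factors $\bF$ in
$L^q$ and the others in $L^p$, for large $p$. This is possible since $q>2$. The total variation of
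the measure is thus at most of order
\begin{equation}\label{e:TV}
\|\bF\|_q^2\,\tau|\log\eps|\,\eta^{j-1}\lesssim\eps^{-2\kappa}\eta^{j-1}\lambda^2/\delta\;.
\end{equation}
By \eqref{e:factor}, $D^\dagger\Sigma_jD=(W-c)(K(W-c))^j$. The mean of this scalar operator is
convolution with a measure $\pi_j$, and
\[
\pi_0=-c\,\delta_0\;,\qquad\pi_1=(\Phi_W+c^2)K\;,
\]
where $\delta_0$ is the Dirac mass. Let $\pi=\sum_{j<n}\pi_j$. We write $\pi(1)$ for its total mass
and $\pi(x)$ for its first moment in the spatial variable.

\begin{lemma}\label{l:const}
There is a value $c=C_\eps=\eps^{\theta-2\beta}(\bar V+o(1))$ for which $\pi(1)=0$. For this value,
$v_\eps:=\pi(x)=\lambda^2(v+o(1))$, and
\begin{equation}\label{e:mean}
\|D(N*\pi+v_\eps\partial_xN)\|_{L^1_\omega}\lesssim\mu\eps^\kappa\;.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\lambda^2/\delta=\eps^{\theta-2\beta}$. A change of variables gives, for $k\in\{0,1\}$,
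\[
\int x^kK\Phi_W=\frac{\lambda^2\eps^k}\delta
\int x^k\,\delta K(\eps x,\eps^\alpha t)\,\Phi^\flat(x,t)\,dx\,dt\;.
\]
Up to a cutoff that tends to $1$, the kernel $\delta K(\eps x,\eps^\alpha t)$ equals
$G_t(\eps^{1-\alpha/2}x)$ if $\alpha\le2$, and $G_{\eps^{\alpha-2}t}(x)$ if $\alpha\ge2$. Since
$\Phi$ is continuous, dominated convergence yields
\[
\int K\Phi_W=\frac{\lambda^2}\delta(\bar V+o(1))\;,\qquad\int xK\Phi_W=\lambda^2(v+o(1))\;.
\]
Furthermore, $c^2\int K=o(\lambda^2/\delta)$ and $\int xK=0$. For $j\ge2$, \eqref{e:TV} gives
$|\pi_j(1)|\lesssim\eps^{6\kappa}\lambda^2/\delta$ and
$|\pi_j(x)|\lesssim L\eps^{6\kappa}\lambda^2/\delta=\eps^{5\kappa}\lambda^2$. Hence
\[
\pi(1)=-c+\frac{\lambda^2}\delta(\bar V+o(1))\;,\qquad\pi(x)=\lambda^2(v+o(1))\;,
\]
uniformly in $c$. Since $\pi(1)$ is a polynomial in $c$, the intermediate value theorem provides
$C_\eps$.

By \eqref{e:TV}, one has $\pi=\pi^{(0)}+\ell\partial_x\pi^{(1)}+\ell^2\partial_x^2\pi^{(2)}$, for
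measures $\pi^{(k)}$ supported in $[-nL,nL]\times[0,n\tau]$ with total variation
$O(\eps^{-2\kappa}\lambda^2/\delta)$. Here $\pi^{(0)}(1)=\pi(1)=0$ and
$v_\eps=\pi^{(0)}(x)-\ell\pi^{(1)}(1)$. By Taylor's formula and \eqref{e:kernels}, the three
kernels
\[
N*\pi^{(0)}+\pi^{(0)}(x)\partial_xN\;,\qquad
\ell\partial_xN*\pi^{(1)}-\ell\pi^{(1)}(1)\partial_xN\;,\qquad
\ell^2\partial_x^2N*\pi^{(2)}\;,
\]
as well as their images under $\ell\partial_x$, have $L^1_\omega$ norm at most of order
\[
\eps^{-2\kappa}\frac{\lambda^2}\delta L^2|\log\eps|=\lambda^2\delta\eps^{-4\kappa}|\log\eps|
\le\mu\eps^\kappa\;.
\]
Their sum is $N*\pi+v_\eps\partial_xN$.
\end{proof}

We fix $c=C_\eps$ from now on. This choice does not depend on $u_0$ or $T$.

\subsection{Bounds and convergence of the truncated solution}

Let $u^\flat$ solve \eqref{e:main} with $W$ in place of $V_\eps$, and let
$h^\flat=(u^\flat-\bar u)/\mu$. All solutions are extended by zero to negative times. Define the
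stopping time
\[
T_\eps=\inf\{t\le T:|u^\flat(x,t)|\ge\eps^{-1}\omega(x)\text{ for some }x\}\;,\qquad
\inf\emptyset=\infty\;,
\]
and the event $\Omega_\eps=\{T_\eps=\infty\}$.

We record some crude bounds. By \eqref{e:sup} and the Feynman--Kac formula,
$|u^\flat|\lesssim\exp(C\eps^{-\theta})e^{\nu|x|}$ on $[0,T]$. Only the points
$|x|\le\eps^{-\theta-1}$ therefore matter in the definition of $T_\eps$. Duhamel's formula and
\eqref{e:sup} show that, up to time $T_\eps$ and for $|z-z'|\lesssim1$,
\begin{equation}\label{e:rough}
|Du^\flat|\lesssim\eps^{-\theta-1}\omega\;,\qquad
|h^\flat(z)-h^\flat(z')|\lesssim\eps^{-\theta-1}|z-z'|^{1/2}\omega(x)\;.
\end{equation}
Now set
\[
w=D\big(\bar u+N((W-c)u^\flat)\big)\;,\qquad
\hat w=(\hat w_1,\hat w_2)^T=w\,\one_{t\le T_\eps+\tau}\;.
\]
Since $N$ vanishes for $t\le\tau$, the field $\hat w/\omega$ is delayed. Also,
$\hat w=D\hat w_1$.

\begin{lemma}\label{l:exp}
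For every $p<\infty$, one has $\|\hat w\|_p\lesssim\omega$ on $\R\times[0,T]$. Moreover,
\begin{equation}\label{e:exp}
u^\flat=\bar u+N(F_0\hat w_1)-v_\eps(\partial_xN)\hat w_1+\mathcal E\;,
\end{equation}
where $\big\|\one_{t\le T_\eps}(|\mathcal E|+|u^\flat-\hat w_1|)\big\|_p\lesssim\mu\eps^\kappa\omega$.
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Let $U=Du^\flat$ and $\RR_0=DJ((W-c)u^\flat)$. Duhamel's formula
and \eqref{e:factor} give $U=w+\RR_0+\bK\bF U$. Iterating this identity, we obtain
\begin{equation}\label{e:U}
U=\sum_{j<n}(\bK\bF)^jw+\RR\;,\qquad\RR=\sum_{j<n}(\bK\bF)^j\RR_0+(\bK\bF)^nU\;.
\end{equation}
Let $\hat\RR=\RR\one_{t\le T_\eps}$. All kernels are supported in positive times. By
\eqref{e:kernels}, \eqref{e:small}, \eqref{e:rough} and H\"older's inequality,
\[
\|\hat\RR\|_p\lesssim\eps^{8n\kappa-\theta-1}\omega\le\mu\eps^{\alpha+1}\omega\;,\qquad
\|\bF\hat\RR\|_p\lesssim\mu\eps\,\omega\;.
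\]
We insert \eqref{e:U} into $w=D\bar u+\bN\bF U$. For $t\le T_\eps+\tau$, the right hand side only
involves $w$ and $\RR$ at times up to $T_\eps$. For such $t$, we therefore have
\begin{equation}\label{e:w}
w=D\bar u+\bN(\E\Sigma)\hat w+\bN(\bF-\E\bF)\hat w
+\sum_{j=1}^{n-1}\bN(\Sigma_j-\E\Sigma_j)\hat w+\bN\bF\hat\RR\;.
\end{equation}
Let $\NN(t)=\sup_{x\in\R,\,s\le t}\|\hat w(x,s)\|_p/\omega(x)$, which is finite. Call a term
\emph{negligible} if its $L^p$ norm at $(x,t)$ is $O(\mu\eps^\kappa(1+\NN(t))\omega(x))$. The last
term in \eqref{e:w} is negligible.

The second term equals $D(N*\pi*\hat w_1)$. By \eqref{e:mean}, it is
$-v_\eps(D\partial_xN)\hat w_1$ plus a negligible term.

For $j\ge1$ and $k=(k_1,\dots,k_j)\in(\R^2)^j$, write $\bar k=\sum k_i$ and
\[
X_k(y)=\bF(y+\bar k)\bK(k_j)\cdots\bF(y+k_1)\bK(k_1)\bF(y)\;.
\]
This field is local, and
\[
\bN(\Sigma_j-\E\Sigma_j)\hat w(z)
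=\iint\bN(z-y-\bar k)\big(X_k(y)-\E X_k\big)\hat w(y)\,dy\,dk\;.
\]
H\"older's inequality, with one factor in $L^q$ for the first bound, yields
\[
\int s(X_k)\,dk\lesssim(L\tau)^{1/2}\|\bF\|_q\,\eta^j\lesssim\eps^{-\kappa}\lambda\eta\;,\qquad
\tau\int\|X_k\|_{2p}\,dk\lesssim\eta^2\;.
\]
For each $k$, we apply Lemma~\ref{l:Ito} entrywise, with $f=\hat w/\omega$ and
$\phi=\bN(z-\cdot-\bar k)\,\omega$. Both $\|\phi\|_{L^2}$ and $|\phi|_*$ are $O(\omega(x))$.
Integrating over $k$ shows that all terms with $j\ge1$ are negligible.

For the third term in \eqref{e:w}, we use Lemma~\ref{l:Ito} with $s(F_i)\lesssim\lambda$. The
second summand in that lemma is negligible by \eqref{e:small}. Since
$|D\partial_xN|\lesssim t^{-1/2}G_{2t}$, we arrive at
\[
\NN(t)\lesssim1+\eps^\kappa\NN(t)+\Big(\int_0^t(t-s)^{-1/2}\NN(s)^2\,ds\Big)^{1/2}\;.
\]
Gronwall's lemma gives $\NN(T)\lesssim1$.

The entries of $\bN$ other than $N$ have $L^2_\omega$ norm $O(\tau^{1/4})$. Also,
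$|\ell\partial_x\bar u|\lesssim\ell\omega$ and
$\|\ell\partial_x^2N\|_{L^1_\omega}\lesssim\ell|\log\eps|$. The second component of \eqref{e:w}
therefore gives $\|\hat w_2\|_p\lesssim\eps^\kappa\omega$. The first component of
$\bN(\bF-\E\bF)\hat w$ is
\[
N(F_0\hat w_1)-N(F_1\hat w_2)+(\ell\partial_xN)(F_1\hat w_1)\;,
\]
and Lemma~\ref{l:Ito} now shows that its last two summands are negligible. Finally, \eqref{e:U},
\eqref{e:small} and the bound on $\|\hat w\|_{2p}$ give
$\|\one_{t\le T_\eps}(U-w)\|_p\lesssim\eta\omega$.
\end{proof}

\begin{proposition}\label{p:Holder}
One has $\mathbf P(\Omega_\eps^c)=O(\eps^\infty)$. There is $a>0$ such that, for every $p<\infty$
and uniformly over $j\in\Z$,
\[
\Big\|\one_{\Omega_\eps}\|h^\flat\|_{\mathcal C^a([j,j+1]\times[0,T])}\Big\|_p\lesssim\omega(j)\;.
\]
\end{proposition}

\begin{proof}
Take a grid of mesh $\eps^{2\theta+2}$ in $[-\eps^{-\theta-1},\eps^{-\theta-1}]\times[0,T]$. If
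$T_\eps\le T$, then by \eqref{e:rough} there is a grid point with $t\le T_\eps$ and
$|u^\flat|\ge\omega/(2\eps)$. By Lemma~\ref{l:exp}, this has probability $O(\eps^p)$ at each grid
point, for every $p$. A union bound gives the first claim.

Let $z,z'\in[j,j+1]\times[0,T]$. One has
\[
\|N(z-\cdot)-N(z'-\cdot)\|_{L^2_\omega}+\|\partial_xN(z-\cdot)-\partial_xN(z'-\cdot)\|_{L^1_\omega}
\lesssim\big(|z-z'|^{1/4}+\tau^{1/4}\big)\omega(j)\;.
\]
Lemma~\ref{l:Ito} and \eqref{e:exp} therefore imply
\[
\|\one_{\Omega_\eps}(h^\flat(z)-h^\flat(z'))\|_p\lesssim\big(|z-z'|^{1/4}+\eps^\kappa\big)\omega(j)\;.
\]
We use this bound for $|z-z'|\ge\eps^{4\theta+4}$, and \eqref{e:rough} otherwise. In both cases we
get $O(|z-z'|^{2a}\omega(j))$, with $2a=\kappa/(4\theta+4)$. Since $p$ is arbitrary and
$h^\flat(\cdot,0)=0$, Kolmogorov's criterion concludes the proof.
\end{proof}

\begin{proposition}\label{p:limit}
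The conclusions of Theorem~\ref{th:main} hold for $u^\flat$.
\end{proposition}

\begin{proof}
The family $h^\flat$ is tight by Proposition~\ref{p:Holder}. If $\beta+\gamma<\beta_c$, then
$\lambda=o(\mu)$, and \eqref{e:exp} and Lemma~\ref{l:Ito} show that $h^\flat(z)\to0$ in
probability for every $z$. It remains to treat the case $\lambda=\mu$.

Let $\zeta_\eps=F_0/\lambda$, and let $\phi$ be a step function, that is, a finite linear
combination of indicators of bounded rectangles. We claim that $\int\phi\zeta_\eps$ is
asymptotically centred Gaussian with variance $\sigma^2\|\phi\|_{L^2}^2$. Since $\rho(|z|)$ is
integrable and $\|V-V^\flat\|_2\to0$, we may replace $\zeta_\eps$ by $V_\eps/\lambda$, and the
variance converges to the stated value. In the variables of $V$, tile the plane by squares of side
$\eps^{-b}$ separated by corridors of width $\eps^{-b/2}$, with $b>0$ small. The contribution of
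the corridors vanishes in $L^2$. Up to $O(\eps^\infty)$, the contributions of the squares are
uncorrelated and their joint characteristic function factorises. The sum of their $q$-th moments
is $O(\eps^{q\beta_c-2bq-1-\alpha})$, which tends to zero for small $b$ because $q>2$. Lyapunov's
theorem proves the claim.

Along a subsequence, $h^\flat$ and the integrals of $\zeta_\eps$ over rational rectangles thus
converge jointly in law, to a process $h$ and the integrals of $\sigma\xi$. By mixing, the noise
after time $t$ is independent of $h$ and the noise up to time $t$. It\^o integration against $\xi$
is therefore available for processes adapted to $(h,\xi)$.

By Lemma~\ref{l:exp}, both $u^\flat$ and $\hat w_1$ converge to $u=\bar u+\one_{\gamma=0}h$, the
latter in the sense of finite-dimensional distributions. Moreover,
$\|\hat w_1(y)-\hat w_1(y')\|_p\lesssim|y-y'|^a+\eps^\kappa$ on compact subsets of
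$\R\times[0,T]$. Here the event $\Omega_\eps^c$ is harmless, since $\hat w/\omega$ is polynomially
bounded.

Fix $z$. Let $\phi$ be a step function on a rational grid of mesh $r$ in $\R\times[0,T]$, and let
$[y]$ be the lower left corner of the cell containing $y$. The field
$y\mapsto\hat w_1([y])/\omega(y)$ is delayed, so Lemma~\ref{l:Ito} gives
\begin{multline*}
\limsup_{\eps\to0}\Big\|\int\big(N(z-y)\hat w_1(y)-\phi(y)\hat w_1([y])\big)\zeta_\eps(y)\,dy\Big\|_p\\
\lesssim\|G(z-\cdot)-\phi\|_{L^2_\omega}+C_\phi r^a\;.
\end{multline*}
By It\^o's isometry, the analogous bound holds in $L^2$ for $u$ and $\sigma\xi$. The finite sum
$\int\phi(y)\hat w_1([y])\zeta_\eps(y)\,dy$ converges jointly with $h^\flat$. We divide
\eqref{e:exp} by $\mu$ and let first $\eps\to0$, then $r\to0$, then $\phi\to G(z-\cdot)$. Since
$v_\eps/\mu\to\one_{\gamma=0}v$, this yields
\[
h=\sigma\,G*(u\,\xi)-\one_{\gamma=0}\,v\,\partial_xG*u\;.
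\]
This is the mild form of the equation in (b) or (c). By Fatou's lemma,
$\sup_z\|h(z)\|_2/\omega(x)<\infty$. In this class the equation has a unique adapted solution, by
It\^o's isometry and Gronwall's lemma, and it is given by Picard iteration. The law of $h$ is thus
determined.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Let $g=V_\eps-W$. It remains to show that $g$ changes the solution by $o(\mu)$. We do this
pathwise, by perturbing the propagator of the truncated equation.

Let $b=\theta+|\beta|+3$. By \eqref{e:crude} and \eqref{e:sup}, with probability tending to one
the Feynman--Kac exponents of $u^\eps$ and $u^\flat$ are $O(\eps^{1-b}(1+\sup|B|))$, where $B$ is
the Brownian path. For starting points in a compact set, the paths leaving
$[-\eps^{-b},\eps^{-b}]$ therefore contribute $O(\eps^\infty)$. We may thus kill $B$ when it leaves
this interval, and all spatial variables below are restricted to it.

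Let $Q_r(x,t;y,s)$ be the killed propagator for the potential $r(W-C_\eps)$, and write $Q=Q_1$.
Fix $\nu_1=\nu+4$.

\begin{lemma}\label{l:Q}
With probability tending to one, for all $x,y$ and all $0\le s<t\le T$,
\[
Q(x,t;y,s)\lesssim\begin{cases}G_{2(t-s)}(x-y)&\text{if }t-s\le\delta,\\
\eps^{-\kappa}\delta^{-1/2}e^{-\nu_1|x-y|}&\text{if }t-s>\delta.\end{cases}
\]
\end{lemma}

\begin{proof}
We first show that, with probability $1-O(\eps^\infty)$,
\begin{gather}
\int Q(x,t;y,s)e^{\pm\nu_1(y-x)}\,dy\lesssim\eps^{-\kappa}\;,\label{e:long}\\
\sup_x\int Q_4(x,t;y,s)\,dy+\sup_y\int Q_4(x,t;y,s)\,dx\lesssim1\qquad\text{if }t-s\le\delta\;.
\label{e:short}
\end{gather}
It suffices to bound the propagators without killing, which are larger and stationary. For $s=0$
and $x\in[0,1]$, \eqref{e:long} follows from Proposition~\ref{p:Holder} with
$u_0=e^{\pm\nu_1x}$.

Section~\ref{s:trunc} applies equally to $4W$, with a constant $C_\eps'$ in place of $C_\eps$.
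Both constants are $O(1/\delta)$, so they contribute bounded factors over times at most $\delta$.
Take $u_0=1$. By Proposition~\ref{p:Holder}, the corresponding solution is at most $2$ on
$[0,1]\times[0,\delta]$ with probability $1-O(\eps^\infty)$. This bounds the first integral in
\eqref{e:short} for $s=0$ and $x\in[0,1]$.

A union bound extends both estimates to all $|x|\le\eps^{-b}$ and all $s\in\eps^\theta\Z$. By
\eqref{e:sup} and positivity, moving $s$ to the next grid point costs only a bounded factor. The
second integral in \eqref{e:short} is handled in the same way, using the time reversal of $V$,
which satisfies the same assumptions.

The Cauchy--Schwarz inequality for the Brownian bridge gives
$Q_r^2\le G_{t-s}(x-y)\,Q_{2r}$. For $t-s\le\delta$, \eqref{e:short} then shows that the square of
$Q_2$ has integral $O((t-s)^{-1/2})$ in either spatial variable. The Chapman--Kolmogorov equation
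at the midpoint of $[s,t]$ gives $Q_2\lesssim(t-s)^{-1/2}$. Hence
\[
Q\le\big(G_{t-s}(x-y)\,Q_2\big)^{1/2}\lesssim G_{2(t-s)}(x-y)\;.
\]
For $t-s>\delta$, split the time interval at $s+\delta$. Use
$G_{2\delta}(x)\lesssim\delta^{-1/2}e^{\pm\nu_1x}$ and \eqref{e:long}, and choose the better sign.
\end{proof}

For $j\in\Z$ and an interval $I\subset[0,T]$, define
\begin{gather*}
m_j(s)=\frac\eps{\mu\delta}\sum_{0\le i\le1/\eps}\ \sup_{y\in[j+i\eps,\,j+(i+1)\eps]}|g(y,s)|\;,\\
\Gamma_j(I)=\eps^{\alpha(q-1)}\int_Im_j^q
+\sum_{k\ge0}\Big(\int_{I\cap[k\delta,(k+1)\delta]}m_j\Big)^q
+\eps^{-\kappa}\delta^{1/2}\int_Im_j\;.
\end{gather*}
The function $\Gamma_j$ is superadditive, and continuous in the endpoints of $I$.

\begin{lemma}\label{l:Gamma}
One has $\E\Gamma_0([0,T])\to0$. On the event of Lemma~\ref{l:Q},
\begin{equation}\label{e:Kato}
\int_I\int_j^{j+1}Q(x,t;y,s)|g(y,s)|\,dy\,ds
\lesssim\mu e^{-\nu_1|x-j|}\big(\Gamma_j(I)^{1/q}+\Gamma_j(I)\big)\;.
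\end{equation}
\end{lemma}

\begin{proof}
For $t-s\le\delta$, the inner integral in \eqref{e:Kato} is at most of order
\[
\mu e^{-\nu_1|x-j|}\,k(t-s)\,m_j(s)\;,\qquad k(r)=\delta\big(\eps^{-1}\wedge r^{-1/2}\big)\;.
\]
The conjugate exponent $q'$ of $q$ is less than $2$, so
$\|k\|_{L^{q'}(0,\eps^\alpha)}\lesssim\eps^{\alpha/q'}$. Also, $k(r)\le1$ for $r\ge\eps^\alpha$.
The ranges $t-s\le\eps^\alpha$ and $\eps^\alpha<t-s\le\delta$ are therefore controlled by the
first two terms of $\Gamma_j$. The range $t-s>\delta$ is controlled by the third term, by the
second bound in Lemma~\ref{l:Q}.

For the expectation, let
\[
Y_i(s)=M_0^{-1}\sup_{x\in[i,i+1]}|V(x,s)-V^\flat(x,s)|\;,\qquad S(s)=\sum_{0\le i\le1/\eps}Y_i(s)\;.
\]
By \eqref{e:hyp}, $m_0(s)\le\eps^{-\alpha}S(s/\eps^\alpha)$. If $V^*=\sup_{[i,i+1]}|V(\cdot,s)|$,
then $M_0Y_i\le V^*\one_{V^*>M}+\E(V^*\one_{V^*>M})$. Since $M\to\infty$ and $M\le M_0$, it follows
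that
\[
\E Y_i^q=o(\eps^{1+\alpha})\;,\qquad\E Y_i+\E Y_i^2\lesssim M^{-q}=\eps^{1+\alpha-10q\kappa}\;.
\]
By \eqref{e:kappa}, one has $(r\eps^{-10q\kappa})^{q/2}=o(r)$ for $r\le\delta$. Applying
\eqref{e:Ros} in the spatial variable therefore gives
\[
\E S^q=o(\eps^\alpha)\;,\qquad\E S+\E S^2\lesssim\eps^{\alpha-10q\kappa}\;.
\]
Applying it again in the time variable gives
\[
\E\Big(\int_0^{\delta/\eps^\alpha}S(s)\,ds\Big)^q\lesssim o(\delta)+(\delta\eps^{-10q\kappa})^{q/2}
=o(\delta)\;.
\]
Altogether,
$\E\Gamma_0([0,T])\lesssim\eps^{-\alpha}o(\eps^\alpha)+\delta^{-1}o(\delta)
+\delta^{1/2}\eps^{-\kappa-10q\kappa}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Gamma^R=\sum_{|j|\le R}\Gamma_j$. The sequence $\Gamma_j([0,T])$ is stationary in $j$. By
Lemma~\ref{l:Gamma} and the maximal ergodic inequality, there is a deterministic
$\iota=\iota(\eps)\to0$ such that, with probability tending to one,
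\[
\Gamma^R([0,T])\le\iota R\qquad\text{for all }R\ge1\;.
\]
We work on this event and on the event of Lemma~\ref{l:Q}. For $k\in\{2,3\}$, define
\[
|f|_k=\sup_{x,\,t\le T}|f(x,t)|e^{-(\nu+k)|x|}\;,\qquad
\TT_Rf(z)=\int_0^t\!\!\int_{-R}^RQ(z;y,s)|g(y,s)|f(y,s)\,dy\,ds\;.
\]
By \eqref{e:Kato}, if $f$ is supported in the time interval $I$, then
\begin{equation}\label{e:T}
|\TT_Rf|_k\lesssim\mu\big(\Gamma^R(I)^{1/q}+\Gamma^R(I)\big)|f|_k\;.
\end{equation}

We now argue as in Khas'minskii's lemma \cite{Kh}. By continuity and superadditivity, $[0,T]$
splits into at most $1+C\iota R$ consecutive intervals, on each of which the constant in
\eqref{e:T} is at most $1/2$. Suppose that $f$ is bounded and $0\le f\le f_0+\TT_Rf$. Its norm
$a_i$ on the $i$-th interval satisfies $a_i\le|f_0|_k+\frac12\sum_{i'\le i}a_{i'}$, so
$a_i\le2^i|f_0|_k$. Hence
\begin{equation}\label{e:Khas}
|f|_k\le2^{1+C\iota R}|f_0|_k\;.
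\end{equation}

Let $u^R$ be the killed solution with potential $W-C_\eps+g\one_{|x|\le R}$. Then $u^0$ is the
killed version of $u^\flat$, and $u^R$ is the killed version of $u^\eps$ for $R\ge\eps^{-b}$. The
norm $|u^0|_2$ is bounded in probability. Indeed, $|u^0|$ is dominated by a multiple of the
truncated solution started from $\cosh(\nu x)$, to which Proposition~\ref{p:Holder} applies.

Duhamel's formula gives $|u^R|\le|u^0|+\TT_R|u^R|$, as well as
\[
|u^1-u^0|\le\TT_1|u^1|\;,\qquad
|u^{2R}-u^R|\le\TT_R|u^{2R}-u^R|+\TT_{2R}\big(\one_{|x|>R}|u^{2R}|\big)\;.
\]
Note that $|\one_{|x|>R}f|_3\le e^{-R}|f|_2$. By \eqref{e:T} and \eqref{e:Khas},
\[
|u^1-u^0|_3\lesssim\mu\iota^{1/q}|u^0|_2\;,\qquad
|u^{2R}-u^R|_3\lesssim\mu\iota^{1/q}R\,2^{3C\iota R}e^{-R}|u^0|_2\;.
\]
For small $\iota$, these bounds are summable over $R=1,2,4,\dots$, with sum
$O(\mu\iota^{1/q}|u^0|_2)$. Hence $(u^\eps-u^\flat)/\mu\to0$ locally uniformly, in probability.
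Together with Proposition~\ref{p:limit}, this proves the theorem.
\end{proof}

\section{Optimality}\label{s:sharp}

Both parts of Theorem~\ref{th:sharp} use a change of scale. Let $0<b<1\wedge\frac\alpha2$ and
$r=\eps^b$. Then $u^\eps(rx,r^2t)$ solves \eqref{e:main} with the small parameter $\eps^{1-b}$, the
constant $r^2C_\eps$, and new exponents given by
\begin{equation}\label{e:scale}
(1-b)(\alpha',\beta',\theta',\beta_c')
=\big(\alpha-2b,\ \beta-2b,\ \theta-2b,\ \beta_c-\tfrac32b\big)\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
We start with (b). Take $b=2(\beta-\beta_c)$, so that $\beta'=\beta_c'$. By
Theorem~\ref{th:main}(c), a deterministic multiple of $u^\eps(rx,r^2)$ converges in law to
$u(x,1)$. Since $\sigma>0$, It\^o's isometry shows that this limit is not almost surely constant
in $x$. On the other hand, tightness of $u^\eps$ would force $u^\eps(rx,r^2)\to1$ locally
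uniformly, in probability. These two statements are incompatible.

For (a), let $\psi\ge0$ be smooth and compactly supported, with $\psi\ge1$ on $[-1,1]^2$. Let
$(z_i)$ be a Poisson process of unit intensity on $\R^2$, with independent marks $A_i$ such that
$\mathbf P(A_i>y)=y^{-q_c}\log(ey)$ for $y\ge1$. Set
\[
V(z)=\sum_iA_i\psi(z-z_i)-\E A_1\int\psi\;.
\]
This field has finite range of dependence and satisfies Assumption~\ref{a:mom} for all
$q\in(2,q_c)$. Suppose that $h^\eps$ is tight along a sequence $\eps\to0$.

We first bound $C_\eps$. Use \eqref{e:scale} with any admissible $b$, and let
$\gamma'=\gamma/(1-b)$. Then $\beta'+\gamma'<\beta_c'$, and the new moment threshold is
$(1+\alpha-3b)/(\theta-\beta-\gamma)<q_c$. Theorem~\ref{th:main}(a) thus applies at this scale. It
provides $C'=O(r^2\eps^{\theta-2\beta})$ such that
$e^{r^2C_\eps-C'}u^\eps(0,r^2)=1+o(\mu)$ in probability. Tightness also gives
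$u^\eps(0,r^2)=1+o(\mu)$. Hence $r^2C_\eps-C'=o(\mu)$, and so
\begin{equation}\label{e:Csmall}
\eps^\alpha C_\eps=o(\mu)\;.
\end{equation}

By tightness, there is $t_0>0$ such that the event
\[
E=\big\{|u^\eps-1|\le\mu/2\text{ on }[-2,2]\times[0,t_0]\big\}
\]
has probability at least $1/2$ along the sequence. Fix a large constant $\Theta$, and call a mark
\emph{large} if it exceeds $M_1=\Theta\eps^{-(1+\alpha)/q_c}$. Note that
$\eps^{\theta-\beta}M_1=\Theta\mu$. The expected number of large marks whose rescaled position lies
in $[0,1]\times[t_0/2,t_0]$ is of order $|\log\eps|$. With probability tending to one, we can
therefore select such a position $z^*$, using only the points with large marks.

We apply the Feynman--Kac formula at $z^*$ over the time $\eps^\alpha$, and keep only the paths
that stay within distance $1$ of their starting point. Using $e^y\ge1+y$ and \eqref{e:Csmall}, we
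obtain on $E$
\[
u^\eps(z^*)\ge\Big(1-\frac\mu2\Big)\Big(1-o(\mu)+\int\tilde G(z^*-z)V_\eps(z)\,dz\Big)\;.
\]
Here $\tilde G$ is the occupation density of the retained paths. It satisfies
$0\le\tilde G\le G\one_{t\le\eps^\alpha}$, and the difference has mass $O(\eps^\infty)$.

The selected point contributes at least $c_0\eps^{\theta-\beta}M_1=c_0\Theta\mu$ to the integral,
where $c_0>0$ does not depend on $\Theta$. The other large marks contribute nonnegative amounts.
The centring of the large marks costs at most a multiple of
\[
\eps^{\alpha-\beta}\E\big(A_1\one_{A_1>M_1}\big)\lesssim\mu\eps^{1+2\alpha-\theta}|\log\eps|=o(\mu)\;.
\]
The centred field built from the remaining marks is independent of $z^*$. Its contribution has
$L^2$ norm $O(\lambda\|\tilde G\|_{L^2})=O(\lambda\eps^{\alpha/4})=o(\mu)$. For $\Theta$ large, it
follows that $u^\eps(z^*)>1+\mu/2$ on $E$, outside an event of vanishing probability. This
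contradicts $\mathbf P(E)\ge1/2$.
\end{proof}

\end{document}
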